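\documentclass[aps,pre,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\dEm}{\Delta E_{\mathrm{min}}}

\begin{document}

\title{Superexponential Complexity of the Quantum Adiabatic Algorithm\\ for a Locked Satisfiability Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic size dependence of the minimum gap of the quantum adiabatic algorithm for random locked 2-in-4 SAT, at the satisfiability threshold and with a unique satisfying assignment. Simulations of up to $N=48$ bits had indicated an exponential decrease. We prove that the typical minimum gap is $N^{-(1/16+o(1))N}$, and that it occurs at a distance $N^{-1/8+o(1)}$ from the end of the path. A system that has followed the ground state up to this region needs a time $N^{(1/16-o(1))N}$ or longer to reach the solution, under any monotone schedule. The gap obeys the same law when the transverse fields and clause costs are chosen at random. We also show that 3-regular 3-XORSAT, which has the smaller gap in simulations, has the larger gap asymptotically.
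\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

It is still not known how much a quantum computer can help with generic optimization problems. One of the simplest proposals is the Quantum Adiabatic Algorithm (QAA) of Farhi \textit{et al.}~\cite{farhi01}, in which $N$ spins evolve under
\begin{equation}
\hat H(s)=s\hat H_p+(1-s)\hat H_d
\end{equation}
while $s$ is raised from 0 to 1. The driver $\hat H_d$ has a simple ground state, and the ground state of $\hat H_p$ is the answer being sought. How slowly $s$ must change is governed by $\dEm=\min_s\Delta E(s)$, where $\Delta E(s)$ is the gap above the ground state.

For random satisfiability problems, what is known about $\dEm$ comes from simulations and from nonrigorous theory~\cite{young10,jorg10,farhi12,bapst13}. Hen and Young~\cite{hen11} considered locked 1-in-3 SAT, locked 2-in-4 SAT and 3-regular 3-XORSAT, on instances with a unique satisfying assignment (USA). They concluded that the typical gap falls exponentially in all three. For locked 2-in-4 SAT their data, with $N\le48$, give $\dEm\propto e^{-0.063N}$.

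A different behavior was predicted for random exact cover by Altshuler, Krovi and Roland~\cite{akr}; see also Refs.~\cite{amin09,farhi11}. Fourth-order shifts in a transverse field $\lambda$ differ between distant low-lying states by about $\lambda^4\sqrt N$. Levels should therefore cross at $\lambda\sim N^{-1/8}$, with a gap of roughly $N^{-n/8}$ if the two states differ in $n$ bits. That argument uses perturbation theory without an error bound. Knysh and Smelyanskiy~\cite{knysh10} disputed its conclusion, on the ground that exact cover has exponentially many solutions and that the lowest level does not behave like a typical one.

Very small gaps have been proved for specially constructed instances~\cite{vandam}, most recently for families of independent set problems, some with superexponentially small gaps~\cite{zhao26}. They have also been proved for the random energy model~\cite{adame15}, whose cost function has no local structure. We know of no proof of even a superpolynomially small gap for typical instances of a standard random satisfiability ensemble.

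Here we give such a proof for the locked 2-in-4 ensemble of Ref.~\cite{hen11}, together with a matching lower bound. With probability tending to one,
\begin{equation}
\label{eq:main}
\ln\dEm=-\Big(\frac1{16}+o(1)\Big)N\ln N .
\end{equation}
The exponential law is thus not the asymptotic one. The mechanism is that of Ref.~\cite{akr}, whose estimate gives the same constant if one sets $n=N/2$. What we add is a proof that the true ground state undergoes this crossing in almost every USA instance, and that no point on the path has a smaller gap at this order.

Section~\ref{sec:models} defines the models. Section~\ref{sec:method} develops the estimates on random instances and a form of perturbation theory with a controlled error. The theorems are stated and proved in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} discusses what they leave open.

\section{Models}
\label{sec:models}

A configuration is a vector $y\in\{\pm1\}^N$, and $E(y)$ is the number of the $M$ clauses that it violates. We take $\hat H_p=\sum_a\hat H_a$, where $\hat H_a$ projects onto the configurations that violate clause $a$. The degree $d_i$ of variable $i$ is the number of times it occurs in the clauses. By a cycle we mean a cycle in the bipartite graph of variables and clauses.

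Throughout, ``whp'' means with probability tending to one as $N\to\infty$. The symbol $\Ot(a)$ denotes a quantity whose magnitude is at most $a$ times a fixed power of $\ln N$.

\subsection{Locked 2-in-4 SAT}

Each clause has four slots, and is satisfied when the spins in them sum to zero. An instance $G$ is a way of filling the $4M$ slots with variables such that all $d_i\ge2$. We write $\PP$ for the uniform distribution on instances. It has the truncated Poisson degrees used in Refs.~\cite{zm08,hen11}. We work at the threshold~\cite{zm08},
\begin{equation}
M=\alpha_sN+O(1),\qquad \alpha_s=\frac{\ln2}{\ln(8/3)}=0.70669\ldots,
\end{equation}
so that $\zeta=2^N(3/8)^M$ is bounded above and below. The values of $M$ in Ref.~\cite{hen11} are the integers nearest to $\alpha_sN$.

An instance is \emph{proper} if no clause contains a variable twice. It is a \emph{USA instance} if it is proper and has exactly two solutions, $x$ and $-x$. We let $\rho(y)$ be the Hamming distance from $y$ to the nearer of $\pm x$.

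The evolution stays in the sector that is even under reversal of all spins. As in Ref.~\cite{hen11}, $\Delta E$ is the gap within that sector.

\subsection{3-regular 3-XORSAT}

Here $M=N$, every variable has degree three, and each clause fixes the product of three spins. A USA instance has exactly one solution. We use this model only for comparison.

\subsection{The driver Hamiltonian}

We take $\hat H_d=\frac12\sum_i(1-\sigma^x_i)$. Up to a constant, $\hat H(s)=s\hat H_\lambda$ with
\begin{equation}
\hat H_\lambda=\hat H_p-\lambda\sum_i\sigma_i^x,\qquad\lambda=\frac{1-s}{2s}.
\end{equation}
If $g(\lambda)$ is the gap of $\hat H_\lambda$, then $\Delta E=g/(1+2\lambda)$. For $\lambda>0$ the ground state is unique and has positive amplitudes, by the Perron--Frobenius theorem. For 2-in-4 SAT it is therefore even.

\section{Method}
\label{sec:method}

We show that a typical USA instance has three features. A high barrier separates $\pm x$ from all distant low-energy configurations. One of those configurations has a lower fourth-order energy than $x$. No configuration is favored by much more than this one. We then convert these facts into statements about $\hat H_\lambda$.

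We use the bounded differences inequality~\cite{mcdiarmid} in the following form. Consider a function of $O(N)$ independent variables and of a fixed number of independent uniform permutations of $O(N)$ objects. Suppose that changing one variable, or applying one transposition, changes it by at most $\Lambda$. Then it deviates from its mean by more than $t$ with probability at most $2e^{-ct^2/(N\Lambda^2)}$.

In Secs.~\ref{sec:planted}--\ref{sec:adding}, the positive constants $c$ and $C$ do not depend on the offset $M-\alpha_sN$ once $N$ is large.

\subsection{The planted ensemble}
\label{sec:planted}

Let $Z(G)$ be the number of solutions of $G$. The planted ensemble $\PP^*$~\cite{planting} is the uniform distribution on pairs $(G,x)$ in which $x$ solves $G$. Under $\PP^*$ the instance $G$ has probability $Z(G)\PP(G)/\EE Z$, and given $G$ the vector $x$ is a uniformly random solution. Hence
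\begin{equation}
\label{eq:fewsol}
\PP^*(Z\le L)\le L/\EE Z .
\end{equation}
Conditioned on USA, $\PP$ and $\PP^*$ give the same distribution of instances.

Give variable $i$ a set of $d_i$ legs, each carrying the sign $x_i$. Call $x$ \emph{balanced} if there are $2M$ legs of each sign. Every solution is balanced. Given the degrees and a balanced $x$, a planted instance is made by choosing two plus slots in each clause, and then matching legs uniformly to slots of the same sign. This produces $6^M(2M)!^2/\prod_id_i!$ of the $(4M)!/\prod_id_i!$ instances with those degrees.

Let $p_d=z^d/[d!\,(e^z-1-z)]$ for $d\ge2$, with $z$ chosen to make the mean $4\alpha_s$. By the count just given, the degrees under $\PP$ are independent samples from $p$, conditioned to sum to $4M$. Under $\PP^*$ the pairs $(d_i,x_i)$ are independent with law $p_d/2$, conditioned on $2M$ legs of each sign. The local limit theorem shows that the two conditioning events have probabilities asymptotic to constant multiples of $N^{-1/2}$ and $N^{-1}$. With Stirling's formula this gives
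\begin{equation}
\label{eq:EZ}
c\,\zeta\le\EE Z\le C\zeta .
\end{equation}

Call $(d,x)$ \emph{typical} if all $d_i\le\ln N$, and the fraction of variables with each given degree $d$ and sign is within $N^{-1/3}$ of $p_d/2$. Without the conditioning this fails with superpolynomially small probability, so it holds whp under $\PP^*$. The corresponding statement for the degrees holds whp under $\PP$.

A few numbers are needed. The mean of $p$ is $2.8251$ at $z=1.85$ and $2.8308$ at $z=1.86$, while $4\alpha_s=2.8268$. So $1.85<z<1.86$, $p_2>0.48$, and
\begin{equation}
\label{eq:numbers}
\begin{gathered}
\beta\equiv\frac{2p_2}{\sum_d dp_d}=\frac z{e^z-1}<0.35,\qquad
d_*\equiv\frac{\sum_d d^2p_d}{\sum_d dp_d}=1+\frac z{1-e^{-z}}<3.21,\\
\sum_dp_d\ln(1+2^{-d})<0.156 .
\end{gathered}
\end{equation}
The last sum decreases with $z$. At $z=1.85$, keeping the terms $d=2,3$ and replacing $\ln(1+2^{-d})$ by $2^{-d}$ in the others gives $0.1548$. For large $N$ these inequalities also hold for the empirical distribution $\hat p_d$ of a typical degree sequence.

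\subsection{Counting low-energy configurations}

Fix a typical $(d,x)$. For a configuration $y$, let $j$ be the total degree of the variables on which it differs from $x$, and put $r=j/4M$ and $q=1-2r$. Replacing $y$ by $-y$ if necessary, we assume $r\le1/2$. Let $\alpha=M/N$, $r_0=9/74$ and $h(r)=-r\ln r-(1-r)\ln(1-r)$. The number of low-energy $y$ is controlled by
\begin{equation}
\Phi=\sum_d\hat p_d\ln(1+w^d)+\alpha\ln(1+4u^2+u^4)-4\alpha\big[r\ln(uw)+h(r)\big].
\end{equation}
A second-moment condition of this kind was used to locate $\alpha_s$ in Ref.~\cite{zm08}, and was proved for regular degrees in Ref.~\cite{pasch}. We need a quantitative version for the present degrees.

\begin{lemma}
\label{lem:rate}
For each $r$ there are $u,w\in(0,1]$ such that
\begin{align}
\Phi&\le-0.006\,r, & 0&<r\le r_0,\\
N\Phi&\le\ln\zeta-0.005\,Nq^2, & r_0&\le r\le1/2 .
\end{align}
In the second range $u$ and $w$ are bounded away from zero.
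\end{lemma}

\begin{proof}
Choose $v=u^2\in(0,1]$ so that $r=v(2+v)/(1+4v+v^2)$. This minimizes $\Phi$ over $u$, and $r_0$ corresponds to $v=1/13$.

For $r\le r_0$ take $w=u(2+v)/(1+2v)$. Then $uw=r/(1-r)$ and $2r\le w^2<1/4$, and
\[
\Phi=\sum_d\hat p_d\ln(1+w^d)-\alpha\ln\frac{(1+4v+v^2)^3}{(1+2v)^4}.
\]
The last logarithm is at least $\ln(1+w^2)$, because
\[
(1+4v+v^2)^3-(1+2v)^4(1+w^2)=7v^2+23v^3+15v^4+8v^5+v^6 .
\]
For $d\ge2$ the ratio $\ln(1+w^d)/\ln(1+w^2)$ is nondecreasing in $w$. This follows from its logarithmic derivative, since $t/[(1+t)\ln(1+t)]$ decreases in $t$. We may therefore bound the ratio by its value at $w=1/2$. Equation~\eqref{eq:numbers} and $0.156<0.7\ln(5/4)$ then give $\Phi\le(0.7-\alpha)\ln(1+w^2)\le-0.006\,r$.

For $r\ge r_0$ define
\[
I(q)=\ln2-h(r),\qquad J(q)=\sup_\theta\Big[\theta q-\ln\frac{2+\cosh\theta}3\Big].
\]
With our choice of $u$ we have $\ln(1+4u^2+u^4)-4r\ln u=\ln6-J$. Take $w=e^{-2t}$ with $\tanh(d_*t)=q$, where $d_*$ is computed from $\hat p$. The function $(\ln\cosh b)/b=\int_0^1\tanh(b\xi)\,d\xi$ is concave for $b>0$. Jensen's inequality with weights $d\hat p_d/4\alpha$ gives
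\[
\sum_d\hat p_d\ln(1+w^d)-4\alpha r\ln w=\ln2+\sum_d\hat p_d\ln\cosh(dt)-4\alpha tq\le\ln2-\frac{4\alpha}{d_*}I .
\]
Therefore
\begin{equation}
\label{eq:PhiIJ}
\Phi\le N^{-1}\ln\zeta+\alpha\big[4(1-1/d_*)I-J\big],\qquad4(1-1/d_*)<2.754 .
\end{equation}

Now $1/J''$ is the variance of a variable with mean $q$ and weights $e^{-\theta},4,e^\theta$ on the values $-1,0,1$. Its probabilities obey $16\pi_{-1}\pi_1=\pi_0^2$, from which the variance is $\tau(2-\tau)/3$ with $\tau=\sqrt{1+3q^2}$. Since $1/I''=1-q^2=(4-\tau^2)/3$, the ratio $J''/I''=1+2/\tau$ decreases with $q$. Both $I$ and $J$ vanish at $q=0$ together with their first derivatives, so $J/I$ decreases too. At $r=r_0$,
\[
J=\ln6-\ln\tfrac{222}{169}-\tfrac9{37}\ln13>0.8950,\qquad I<0.3231 .
\]
Hence $J>2.77\,I$ for $r_0\le r<1/2$. Inserting this and $I\ge q^2/2$ in Eq.~\eqref{eq:PhiIJ} finishes the proof.
\end{proof}

Call a solution \emph{near} if $0<r\le r_0$. Next divide the variables into six classes, according to the sign of $x_i$ and to whether $d_i$ is 2, 3 or larger. Call a configuration \emph{far} if $q\le(\ln N)^{-1/2}$ and, in each class, it agrees with $x$ on a fraction within $(\ln N)^{-1/4}$ of one half. A far configuration has $\rho=(1/2-o(1))N$. Let $E_*=N/\ln^3N$.

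\begin{lemma}
\label{lem:count}
Under $\PP^*$, given a typical $(d,x)$:
\begin{enumerate}
\item[(a)] The expected number of near solutions with a given $j$ is at most $4je^{-0.002j}$.
\item[(b)] The expected number of solutions with $r>r_0$ is at most $C\zeta$.
\item[(c)] Whp every $y$ with $E(y)\le E_*$ is far, or is a near solution, or has $\rho(y)\le E(y)\ln^2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the variables on which $y$ differs from $x$ have $j_+$ plus legs and $j_-$ minus legs. These legs land on uniformly random sets of slots of each sign. A clause stays satisfied under reversal of 0, 2 or 4 of its slots in 1, 4 or 1 ways, respectively. So $E(y)\le k$ requires $|j_+-j_-|\le2k$, and has probability at most
\begin{equation}
\label{eq:single}
\binom Mk16^k\,\frac{u^{-j}(1+4u^2+u^4)^M}{\binom{2M}{j_+}\binom{2M}{j_-}} .
\end{equation}
The number of $y$ with a given $j$ is at most $w^{-j}\prod_i(1+w^{d_i})$.

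For $k=0$ we have $j_\pm=j/2$. The bound $\binom nl\ge e^{nh(l/n)}/\sqrt{8l}$ shows that the denominator in Eq.~\eqref{eq:single} is at least $e^{4Mh(r)}/4j$. The expected number of solutions is then at most $4je^{N\Phi}$, which gives (a).

For $r>r_0$, each generating-function bound can be multiplied by the probability of hitting the exact totals under the tilted product measure. On the clause side this is $O(N^{-1/2})$, as the total is a sum of $M$ independent nondegenerate terms. On the variable side $j_+$ and $j_-$ are independent, and each contains a binomial contribution from order $N$ variables of degree two. This gives a further factor $O(N^{-1})$. The expected number is thus at most $C\zeta N^{-1/2}e^{-0.005Nq^2}$, and summing over $j$ gives (b).

For general $k$ the denominator is at least $N^{-C(k+1)}e^{4Mh(r)}$. The expected number of $y$ with given $j$ and $E(y)\le k$ is therefore at most $N^{C(k+1)}e^{N\Phi}$, with a larger $C$. There are three cases.

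If $r\le r_0$, the sum of this bound over $k\ge1$ and $j>k\ln^2N$ tends to zero, and $\rho\le j$.

If $r>r_0$ and $q>(\ln N)^{-1/2}$, take $k=\lfloor E_*\rfloor$. The bound is $\exp[O(N/\ln^2N)-0.005N/\ln N]$, which is negligible.

If $q\le(\ln N)^{-1/2}$, put $u=1$ in Eq.~\eqref{eq:single}. Each $y$ then has $E(y)\le E_*$ with probability at most $2^{-N}e^{O(N/\ln N)}$. By Hoeffding's inequality, at most $2^Ne^{-cN/\sqrt{\ln N}}$ of these $y$ fail to be far. This proves (c).
\end{proof}

\subsection{Adding clauses}
\label{sec:adding}

Following an idea of Ref.~\cite{akr}, we compare $G$ with an instance that has a few clauses fewer. Fix an integer $m$, and draw $(G^-,x)$ from the planted ensemble with $M-m$ clauses. Form $G$ by inserting $m$ new clauses at uniformly random positions in the list. Each new clause is chosen independently and uniformly from the ordered quadruples that $x$ satisfies.

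\begin{lemma}
\label{lem:add}
The resulting distribution of $(G,x)$ is within $o(1)$ of $\PP^*$ in total variation.
\end{lemma}

\begin{proof}
Let $N_\pm$ count the spins of each sign in $x$. Let $R(G)$ count the sets of $m$ clauses whose removal leaves all degrees at least two. The probability of producing $(G,x)$ is proportional to $R(G)/(N_+N_-)^{2m}$.

Under either distribution, the following hold whp. We have $N_\pm=(1/2+o(1))N$. All but a fraction $o(1)$ of the $m$-sets of clauses involve $4m$ distinct variables, and such a set is removable exactly when none of them has degree two. By bounded differences, the fraction of clauses with no variable of degree two is $(1-\beta)^4+o(1)$. So $R=[(1-\beta)^{4m}+o(1)]\binom Mm$.

The ratio of the two distributions is thus constant up to a factor $1+o(1)$, on a set that has probability $1-o(1)$ under both. The constant must tend to one.
\end{proof}

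The first consequence is that USA instances are not rare, as Guidetti and Young observed numerically~\cite{guidetti}.

\begin{lemma}
\label{lem:usa}
Both $\PP^*(\mathrm{USA})$ and $\PP(\mathrm{USA})$ are bounded away from zero as $N\to\infty$.
\end{lemma}

\begin{proof}
We first show that $G^-$ is proper and has no near solution with probability at least a constant $c_1>0$ that does not depend on $m$.

For a near solution, the reversed variables and their clauses form a subgraph with $j$ edges and minimum degree at least two. Whp no subgraph of bounded size has more edges than vertices. For $j$ below any fixed $j_0$, the subgraph must then consist of cycles whose variables have degree two and alternate in sign. The number of such cycles with $2\ell$ variables has limiting mean $(2\beta)^{2\ell}/2\ell$. The number of repeated variables within clauses has limiting mean $d_*-1$. By the usual calculation of factorial moments for random matchings~\cite{bollobas}, these counts tend jointly to independent Poisson variables. They all vanish with limiting probability at least $e^{1-d_*}\sqrt{1-4\beta^2}$, whatever $j_0$ is. By Lemma~\ref{lem:count}(a), we can choose $j_0$ so that near solutions with $j\ge j_0$ have less than half this probability. This proves the claim.

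Now apply Lemma~\ref{lem:count}(b,c) and Markov's inequality. With probability at least $c_1/2$, the instance $G^-$ is proper and has at most $L=C\zeta(8/3)^m$ solutions other than $\pm x$, all of them far. Condition on such a $G^-$.

A new clause consists of two independent uniform plus variables $i,i'$ of $x$ and two independent uniform minus variables $k,k'$. With probability at least $2^{-L}$, every far solution $y$ has $y_i=y_{i'}$, since two independent samples from a set of at most $2^L$ patterns coincide with at least this probability. Given that event, $y$ satisfies the clause only if $y_k=y_{k'}=-y_i$. This has probability $1/4+o(1)$.

If the event occurs for all $m$ new clauses, the expected number of surviving far solutions is at most $L4^{-m}+o(1)=C\zeta(2/3)^m+o(1)$. For a large fixed $m$ this is less than $1/2$. The new clauses have distinct variables whp. So $G$ is a USA instance with probability bounded away from zero, and Lemma~\ref{lem:add} gives the claim for $\PP^*$. Finally $\PP(\mathrm{USA})=\frac12\PP^*(\mathrm{USA})\,\EE Z$, and Eq.~\eqref{eq:EZ} applies.
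\end{proof}

Any event that holds whp under $\PP$ or $\PP^*$ therefore holds whp for USA instances.

The second consequence concerns the quantity that will turn out to be the fourth-order energy:
\begin{equation}
\label{eq:F}
F(y)=\sum_a\sum_{\{i,i'\}\subset a}\omega(d_i,d_{i'})\,\delta_{y_i,y_{i'}},\qquad
\omega(d,d')=\frac{(d+d')^2}{(dd')^2(d+d'-1)(d+d'-2)} .
\end{equation}
The inner sum runs over the six pairs of slots in clause $a$. We will need the fact that
\begin{equation}
\gamma\equiv\omega(2,2)+\omega(3,3)-2\omega(2,3)=\tfrac16+\tfrac1{45}-\tfrac{25}{216}=\tfrac{79}{1080}\ne0 .
\end{equation}

\begin{lemma}
\label{lem:rival}
Under $\PP^*$, whp some $y$ has $E(y)\le\ln N$ and $F(y)\le F(x)-\sqrt N/\ln N$.
\end{lemma}

\begin{proof}
We work in $G^-$, with $F^-$ the corresponding sum, and put $t=2\sqrt N/\ln N$.

\emph{Step 1: whp no far solution has $|F^-(y)-F^-(x)|\le t$.} Fix a typical $(d,x)$ and a far $y$, and condition on $y$ being a solution. Color each leg by $(x_i,y_i)$. The instance is now obtained by coloring the slots, and then matching legs to slots uniformly within each color.

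A clause has 36 allowed colorings, of which 24 use all four colors. The clause colorings are independent and uniform, apart from conditioning on the color totals. That conditioning has probability $e^{-o(N)}$, because $q=o(1)$. So whp at least half of the clauses use all four colors. Group those clauses into pairs in order of their labels.

Suppose such a clause has degrees $(a,b,c,e)$ in the colors $(++,+-,-+,--)$. It contributes
\[
\omega(a,b)+\omega(c,e)-\omega(a,c)-\omega(b,e)
\]
to $F^-(x)-F^-(y)$. Call a pair \emph{active} if its degree lists are $(a,2,3,3)$ and $(a',2,2,2)$ with $\{a,a'\}=\{2,3\}$. An active pair contributes $\gamma$ if $a=2$, and zero if $a=3$. Each color has order $N$ legs of degree two and of degree three. By bounded differences there are whp at least $cN$ active pairs.

Interchanging the two $++$ legs of an active pair preserves both the distribution and the set of active pairs. Condition on the instance up to such interchanges. Then $F^-(x)-F^-(y)$ is a constant plus $\gamma$ times a sum of at least $cN$ independent fair bits. It lies in $[-t,t]$ with probability $O(t/\sqrt N)=o(1)$. Summing over $y$ with Lemma~\ref{lem:count}(b) completes the step.

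\emph{Step 2: $x$ is rarely close to the best solution of $G^-$.} Given $G^-$, draw a second uniform solution $y$ independently of $x$. By Eq.~\eqref{eq:fewsol}, Lemma~\ref{lem:count} and Step 1, for any $L$,
\[
\PP^*\big(|F^-(x)-F^-(y)|\le t\big)\le\frac L{\EE Z^-}+\frac CL+o(1).
\]
The term $C/L$ covers the case in which $Z^->L$ and $y$ is $\pm x$ or a near solution. We choose $L=\sqrt{\EE Z^-}$, which makes the right side $O[(3/8)^{m/2}]+o(1)$.

Let $\mathcal B$ be the set of solutions of $G^-$ whose $F^-$ is within $t$ of the minimum over its solutions. Given $G^-$, the vectors $x$ and $y$ are independent and identically distributed. Hence
\[
\PP^*(x\in\mathcal B)^2\le\PP^*(x,y\in\mathcal B)\le O[(3/8)^{m/2}]+o(1).
\]

If $x\notin\mathcal B$, some solution $y$ of $G^-$ has $F^-(y)<F^-(x)-t$. In $G$ it violates at most $m$ clauses. Also $F-F^-=\Ot(1)$ for all configurations. By Lemma~\ref{lem:add}, the claim fails with probability at most $O[(3/8)^{m/4}]+o(1)$. Since $m$ is arbitrary, the lemma follows.
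\end{proof}

\subsection{Fluctuations of local sums}

Call a function $f(G,y)$ \emph{local} if, when all $d_i\le\ln N$, it changes by $\Ot(1)$ on reversing one spin or interchanging the contents of two slots. An example is $F$.

\begin{lemma}
\label{lem:conc}
Let $f$ be local. For a random USA instance, whp every $y\ne\pm x$ satisfies
\begin{equation}
f(G,y)-f(G,x)=\Ot\big(\sqrt{NE(y)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Work under $\PP$ with fixed typical degrees. For a balanced $x$, let $\bar f(x)$ be the mean of $f(G,x)$ over the instances solved by $x$. Bounded differences bounds the probability of a deviation $t$ from this mean by $2e^{-t^2/\Ot(N)}$.

Suppose balanced vectors $x$ and $x'$ differ in $\ell$ spins. Equally many legs change sign in each direction, at most $\ell\ln N$ in all. Interchanging them in pairs maps one planted distribution onto the other, so $\bar f(x)-\bar f(x')=\Ot(\ell)$. Extend $\bar f$ to all of $\{\pm1\}^N$ with the same Lipschitz constant, and let $f_0$ be its mean. Bounded differences applies to this extension as well.

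A balanced $x$ is a solution with probability $6^M/\binom{4M}{2M}=O(\sqrt N\,2^{-N})$. Combining these facts,
\begin{equation}
\label{eq:conc}
\EE\,\#\{\text{solutions }x:\ |f(G,x)-f_0|>t\}\le O(\sqrt N)\,e^{-t^2/\Ot(N)} .
\end{equation}

Next consider a pair $(G,y)$ with $E(y)\le k$, where $1\le k\le N/\ln^2N$. We turn it into a solved pair with the same degrees. The imbalance $b=\sum_id_iy_i$ is even, and $|b|\le4k$. By symmetry we may suppose that at least $N/5$ variables of degree two have $y_i=+1$. Reverse negative spins until $b\ge6$. If $b$ is not a multiple of four, reverse one spin of degree three. Then reverse positive spins of degree two until $b=0$.

This takes $\Ot(k)$ reversals and leaves $\Ot(k)$ violated clauses. Those clauses together contain equally many legs of each sign, so their legs can be rearranged to satisfy them all.

The whole repair changes $f$ by $\Ot(k)$, and any solved pair comes from at most $e^{\Ot(k)}$ original pairs. All instances with the given degrees are equally likely. So by Eq.~\eqref{eq:conc}, the probability that some $y$ with $E(y)\le k$ has $|f-f_0|>t+\Ot(k)$ is at most $\exp[\Ot(k)-t^2/\Ot(N)]$. Take $t=\sqrt{Nk}\,\ln^CN$ with $C$ large, and sum over $k$. For $E(y)>N/\ln^2N$ the claim follows directly from locality. Lemma~\ref{lem:usa} transfers the result to USA instances.
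\end{proof}

\subsection{Perturbation theory with a controlled error}

The perturbation has norm $\lambda N$, which is far larger than the gap of $\hat H_p$. We therefore use a local Schrieffer--Wolff transformation~\cite{sw}, stopped at a fixed order $n$. This subsection applies to both models.

Give spin $i$ its own field $\lambda_i$. For a multi-index $\nu$, write $\lambda^\nu=\prod_i\lambda_i^{\nu_i}$ and $|\nu|=\sum_i\nu_i$. Call two variables adjacent if they share a clause. Call a set $A$ of variables \emph{rigid} if no two distinct configurations that agree outside $A$ both satisfy every clause touching $A$.

\begin{lemma}
\label{lem:sw}
Fix $n$. Suppose that all $d_i\le\ln N$, and that only $\Ot(1)$ connected sets of at most $n$ variables fail to be rigid. For $0\le\lambda\le1$ there is a unitary $\hat U$ such that
\begin{equation}
\label{eq:sw}
\pm\big(\hat U\hat H_\lambda\hat U^\dagger-\hat H_p-\hat W\big)\le\Ot(\lambda+N\lambda^{n+1})\,(\hat H_p+1).
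\end{equation}
Here $\hat W$ is diagonal, with entries
\[
W(y)=\sum_{l=1}^n\lambda^lF_l(y),\qquad F_l(y)=\sum_{|\nu|=l}f_\nu(y),
\]
and the following hold.
\begin{enumerate}
\item[(a)] The $f_\nu$ are bounded, and vanish unless the support of $\nu$ is connected. Each $F_l$ is local.
\item[(b)] Suppose the support $A$ of $\nu$ is rigid and $y$ satisfies all clauses touching $A$. Then $f_\nu(y)$ is the coefficient of $\lambda^\nu$ in the nondegenerate perturbation series for the level $y$, with fields applied only on $A$.
\item[(c)] If $\hat m=N^{-1}\sum_ix_i\sigma_i^z$, then $\|\hat U\hat m\hat U^\dagger-\hat m\|=\Ot(\lambda)$.
\end{enumerate}
For 2-in-4 SAT, $\hat U$ and $\hat W$ commute with reversal of all spins.
\end{lemma}

\begin{proof}
We omit hats, and put $U=e^S$ with $S=\sum_{1\le|\nu|\le n}\lambda^\nu S_\nu$. The coefficient of $\lambda^\nu$ in $e^SHe^{-S}$ has the form $[S_\nu,H_p]+V_\nu$, where $V_\nu$ involves only $S_{\nu'}$ of lower order. Let $H_\nu$ be the sum of the clause terms touching the support of $\nu$. Let $P_\nu$ project onto its kernel, and put $Q_\nu=1-P_\nu$. With the inverse taken on the range of $Q_\nu$, define
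\[
S_\nu=H_\nu^{-1}Q_\nu V_\nu P_\nu-P_\nu V_\nu Q_\nu H_\nu^{-1}.
\]

By induction, $V_\nu$ and $S_\nu$ lie in the algebra generated by the $\sigma_i^x$ in the support of $\nu$ and the $H_a$ touching it. This gives the last statement of the lemma. It also gives
\[
[S_\nu,H_p]=[S_\nu,H_\nu]=-Q_\nu V_\nu P_\nu-P_\nu V_\nu Q_\nu .
\]
Each $V_\nu$ is a sum of boundedly many nested commutators. The innermost entry of each is either a $\sigma^x_i$ or a commutator $[S_{\nu'},H_p]$ as just computed. So $\|V_\nu\|$ and $\|S_\nu\|$ are bounded by constants that depend only on $n$. The algebras of disjoint, nonadjacent sets commute, so $V_\nu=S_\nu=0$ unless the support is connected. Each variable therefore belongs to only $\Ot(1)$ contributing supports.

Now set all $\lambda_i=\lambda$, and expand $e^SHe^{-S}$ in nested commutators to depth $n$. Since $S$ is anti-Hermitian, the error is at most $\|\mathrm{ad}_S^{\,n+1}H\|$. At each depth up to $n+1$ there are $\Ot(N)$ nonzero commutators of the $S_\nu$ with single terms of $H$, each of bounded norm. Collecting powers of $\lambda$,
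\[
UH_\lambda U^\dagger=H_p+\sum_\nu\lambda^{|\nu|}\big(P_\nu V_\nu P_\nu+Q_\nu V_\nu Q_\nu\big)+R,\qquad\|R\|=\Ot(N\lambda^{n+1}).
\]
We have $\pm Q_\nu V_\nu Q_\nu\le\|V_\nu\|H_\nu$, and each clause occurs in $\Ot(1)$ of the $H_\nu$. These terms are thus bounded by $\Ot(\lambda)H_p$.

Define $f_\nu(y)=\langle y|P_\nu V_\nu P_\nu|y\rangle$. The operator $P_\nu V_\nu P_\nu$ is diagonal when the support is rigid, and the other supports contribute $\Ot(\lambda)$ in norm. This proves Eq.~\eqref{eq:sw}. Part (a) follows because $f_\nu$ depends only on the clauses touching the support and on the spins in them. The definition of $f_\nu$, and this argument, apply to every instance.

For (b), set $\lambda_i=0$ outside $A$ and restrict to the configurations that agree with $y$ outside $A$. By rigidity, $y$ is the unique lowest state of $H_p$ there. It is an eigenvector of every remaining $P_{\nu'}V_{\nu'}P_{\nu'}$, and is annihilated by every remaining $Q_{\nu'}$. So $U^\dagger|y\rangle$ is an eigenvector through order $n$, with eigenvalue $E(y)+\sum_{\nu'}\lambda^{\nu'}f_{\nu'}(y)$. This identifies the coefficients.

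For (c), each $S_\nu$ flips at most $n$ spins. Hence $\|[S_\nu,\hat m]\|=O(1/N)$ and $\|[S,\hat m]\|=\Ot(\lambda)$.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Results for the minimum gap}

\begin{theorem}
\label{thm:gap}
Let $M=\alpha_sN+O(1)$, and choose a USA instance of locked 2-in-4 SAT uniformly at random. Then whp
\[
\dEm=N^{-(1/16+o(1))N},
\]
and every $s$ at which the minimum is attained satisfies $1-s=N^{-1/8+o(1)}$. Moreover, for a suitable constant $C$, whp $\Delta E(s)\ge1-o(1)$ whenever $1-s\le N^{-1/8}/\ln^CN$.
\end{theorem}

\begin{proof}
Put $\lambda_0=N^{-1/8}/\ln^CN$ and $\lambda_1=N^{-1/8}\ln N$. By Lemma~\ref{lem:usa}, we may assume that $(d,x)$ is typical and that the conclusions of Lemmas~\ref{lem:count}(c) and \ref{lem:rival} hold. We may also assume that Lemma~\ref{lem:conc} holds for $F$ and for $F_5,\dots,F_8$. The expected number of cycles through at most eight variables is bounded, so we assume that there are at most $\ln N$ of them.

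\emph{Step 1: the effective energy.} If a set $A$ is not rigid, the spins on which the two configurations differ, together with their clauses, form a subgraph of minimum degree at least two. So $A$ contains all the variables of a cycle. Lemma~\ref{lem:sw} therefore applies with $n=8$.

Set aside the terms $f_\nu$ whose support contains the variables of a cycle, or touches a clause violated by $y$. There are $\Ot(1+E(y))$ of them. The rest are given by Lemma~\ref{lem:sw}(b). They are even in each $\lambda_i$, as conjugation by $\sigma^z_i$ shows. Through fourth order, the coefficients of $\lambda_i^2$, $\lambda_i^4$ and $\lambda_i^2\lambda_{i'}^2$ are
\[
-\frac1{d_i},\qquad\frac1{d_i^3},\qquad\frac{d_i+d_{i'}}{(d_id_{i'})^2}-\frac{(d_i+d_{i'})^2}{(d_id_{i'})^2E_{ii'}} .
\]
Here $E_{ii'}$ is the cost of reversing two spins that share a clause. It is $d_i+d_{i'}-1$ if the spins are equal, and $d_i+d_{i'}-2$ if they are opposite. The only dependence on $y$ is thus the one in Eq.~\eqref{eq:F}.

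By Lemma~\ref{lem:conc}, orders five to eight change $W(y)-W(x)$ by $\Ot(\lambda^5\sqrt N)E(y)$. Define
\[
\mathcal E(y)=E(y)+\lambda^4[F(y)-F(x)] .
\]
Then for all $\lambda\le\lambda_1$,
\begin{equation}
\label{eq:eff}
\pm\big(\hat U\hat H_\lambda\hat U^\dagger-W(x)-\hat{\mathcal E}\big)\le\eta\,(\hat H_p+1),\qquad\eta=\Ot(N^{-1/8}).
\end{equation}

\emph{Step 2: no crossing below $\lambda_0$.} If $C$ is large and $\lambda\le\lambda_0$, Lemma~\ref{lem:conc} gives $\mathcal E=(1+o(1))E$ uniformly in $y$. In the even sector $\hat H_p$ has a simple eigenvalue zero, and all its other eigenvalues are at least one. Equation~\eqref{eq:eff} and the min--max principle give $g\ge1-o(1)$. This is the last claim of the theorem.

\emph{Step 3: at $\lambda_1$ the ground state is far from the solution.} Let $\psi$ be the ground state at $\lambda_1$, let $\phi=\hat U\psi$, and let $e=\min_y\mathcal E(y)$. Lemma~\ref{lem:rival} gives $e\le\ln N-\ln^3N$. Lemma~\ref{lem:conc} gives
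\begin{equation}
\label{eq:coercive}
\mathcal E\ge E-\Ot(\sqrt E)\ge E/2-\Ot(1).
\end{equation}
The minimizer of $\mathcal E$ therefore has $E=\Ot(1)$. Using it as a trial state in Eq.~\eqref{eq:eff}, we find
\[
\langle\mathcal E\rangle_\phi-\eta\big(\langle E\rangle_\phi+1\big)\le e+o(1).
\]
With Eq.~\eqref{eq:coercive} this implies first that $\langle E\rangle_\phi=\Ot(1)$, and then that $\langle\mathcal E-e\rangle_\phi=o(1)$.

If $\rho(y)\le E(y)\ln^2N$, then locality gives $F(y)-F(x)=\Ot(E(y))$, and so $\mathcal E(y)\ge0$. Since $\mathcal E-e\ge0$ everywhere and $e\to-\infty$, such configurations have weight $o(1)$ in $\phi$. So do those with $E>E_*$. By Lemma~\ref{lem:count}(c), all the remaining weight is on far configurations. Thus $\langle\hat m^2\rangle_\phi=o(1)$, and by Lemma~\ref{lem:sw}(c) the same holds for $\psi$.

Let $\hat\Theta$ project onto the configurations with $\rho\le N/4$. Since $\hat\Theta\le4\hat m^2$,
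\begin{equation}
\label{eq:moved}
\langle\psi|\hat\Theta|\psi\rangle=o(1)\qquad\text{at }\lambda=\lambda_1 .
\end{equation}

\emph{Step 4: decay under the barrier.} Estimates of this type appear in work on localization in classical codes~\cite{yin24}. Let $\lambda\le\lambda_1$, and let $\psi$ now be any normalized eigenvector of $\hat H_\lambda$ with eigenvalue at most $E_*/2$. At a configuration with $E(y)>E_*$, the eigenvalue equation gives
\[
|\psi(y)|\le\frac{2\lambda N}{E_*}\max_{y'}|\psi(y')|\le N^{-1/8+o(1)}\max_{y'}|\psi(y')| ,
\]
where $y'$ runs over the neighbors of $y$.

By Lemma~\ref{lem:count}(c), every configuration with $E\le E_*$ has $\rho=o(N)$ or $\rho=(1/2-o(1))N$. Starting from the layer $|\rho-N/4|\le1$, we can therefore iterate the inequality $(1/4-o(1))N$ times. This gives
\begin{equation}
\label{eq:decay}
|\psi(y)|\le N^{-(1/32-o(1))N}\qquad\text{for }|\rho(y)-N/4|\le1 .
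\end{equation}

\emph{Step 5: the upper bound.} The even ground state $\psi$ is nondegenerate on $[0,\lambda_1]$, so it varies continuously with $\lambda$. The expectation of $\hat\Theta$ is one at $\lambda=0$. By Eq.~\eqref{eq:moved} it equals $1/2$ at some $\lambda<\lambda_1$.

At that point $(2\hat\Theta-1)\psi$ is even, normalized and orthogonal to $\psi$. This is the standard trial state for a bottleneck~\cite{crosson}. Its energy exceeds that of $\psi$ by $4\lambda\sum\psi(y)\psi(y')$, where the sum is over neighboring pairs with $\rho(y)\le N/4<\rho(y')$. The ground-state energy is at most zero, so Eq.~\eqref{eq:decay} applies. There are at most $N2^N$ pairs, and hence
\begin{equation}
\label{eq:upper}
\dEm\le g\le N^{-(1/16-o(1))N}.
\end{equation}

\emph{Step 6: the lower bound.} A general bound of factorial type is due to van Dam and Vazirani~\cite{vandam,akr}. We need one with the right constant. Let $E_0\ge-\lambda N$ be the ground-state energy, and put $a=(1-e^{-2\lambda})/2$. The matrices $M-\hat H_p$ and $\lambda\sum_i\sigma^x_i$ have nonnegative entries. Comparing power series term by term, for $y$ and $y'$ at Hamming distance $\ell$,
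\begin{equation}
\label{eq:kernel}
\langle y|e^{-(\hat H_\lambda-E_0)}|y'\rangle\ge e^{-M}a^\ell(1-a)^{N-\ell}.
\end{equation}
Let $\hat T$ be $e^{-(\hat H_\lambda-E_0)}$ times the projector onto the even sector. Its entries are averages of the matrix elements for $y'$ and $-y'$. By the inequality of arithmetic and geometric means, each entry is at least
\[
\kappa=e^{-M}[a(1-a)]^{N/2}=e^{-M}\Big(\frac{1-e^{-4\lambda}}4\Big)^{N/2}.
\]
So $\hat T-\kappa|\psi\rangle\langle\psi|$ has nonnegative entries. It has the positive eigenvector $\psi$ with eigenvalue $1-\kappa$, which is therefore its spectral radius. Since $e^{-g}$ is also an eigenvalue, $g\ge\kappa$.

It follows that $\Delta E\ge e^{-O(N)}\min(\lambda,1)^{N/2}$ for $\lambda\le M$. For $\lambda\ge M$ we have $g\ge2\lambda-M$, and so $\Delta E\ge1/3$. Together with Step 2, this gives
\[
\dEm\ge e^{-O(N)}\lambda_0^{N/2}=N^{-(1/16+o(1))N}.
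\]
For any fixed $\epsilon>0$ and $\lambda\ge N^{-1/8+\epsilon}$, the same bounds exceed the right side of Eq.~\eqref{eq:upper} when $N$ is large. This locates the minimum.
\end{proof}

\subsection{Results for the running time}

A small gap shows only that the usual sufficient condition for adiabaticity is expensive to meet. The next theorem bounds the time directly. Let $s_1=1/(1+2\lambda_1)$ and $\hbar=1$.

\begin{theorem}
\label{thm:time}
For the ensemble of Theorem~\ref{thm:gap}, the following holds whp. Let $s(t)$ be any nondecreasing, piecewise smooth schedule that goes from $s_1$ to $1$ in time $\mathcal T$. Start from any state, and let $P_0$ be its probability of being the ground state at $s_1$. Then the probability of finding $\pm x$ at the end is at most
\begin{equation}
1-P_0+o(1)+\mathcal T\,N^{-(1/16-o(1))N}.
\end{equation}
\end{theorem}

\begin{proof}
We use the fact that a small total change in the Hamiltonian cannot supply much energy, however long it takes; compare Ref.~\cite{yu25}. Fix a smooth function $0\le\chi\le1$ that is supported in $[-1,1/2]$ and equals one on $[-1/2,0]$. Put
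\[
\hat K=\chi(\hat H_\lambda/E_*),\qquad\hat O=\hat K\hat\Theta\hat K .
\]
Writing $\chi$ as a Fourier integral gives $\|\partial_\lambda\hat K\|=O(N/E_*)=O(\ln^3N)$.

Next, $[\hat H_\lambda,\hat O]=\hat K[\hat H_\lambda,\hat\Theta]\hat K$. The inner commutator has norm at most $2\lambda N$, and acts only within the layer $|\rho-N/4|\le1$. The range of $\hat K$ is spanned by at most $2^N$ eigenvectors, each of which obeys Eq.~\eqref{eq:decay}. Therefore
\[
\Big|\frac d{dt}\langle\hat O\rangle\Big|\le N^{-(1/16-o(1))N}+O(\ln^3N)\,|\dot\lambda| .
\]
The last term integrates to $O(\lambda_1\ln^3N)=o(1)$.

At $\lambda_1$ the ground state satisfies $\hat K\psi=\psi$, so $\|\hat O\psi\|=o(1)$ by Eq.~\eqref{eq:moved}. Since $0\le\hat O\le1$, the initial value of $\langle\hat O\rangle$ is at most $1-P_0+o(1)$. At $\lambda=0$, the operator $\hat O$ is at least the projector onto $\pm x$.
\end{proof}

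A monotone run that is adiabatic up to $s_1$, and that succeeds with probability bounded away from zero, thus takes a time of at least $N^{(1/16-o(1))N}$.

\subsection{Random fields and clause costs}

Hen and Young asked whether the small gap can be avoided by randomizing the path, as proposed in Ref.~\cite{farhi11}. Replace $\hat H_a$ by $K_a\hat H_a$, and $1-\sigma_i^x$ by $\Gamma_i(1-\sigma^x_i)$. Draw the costs $K_a$ and the fields $\Gamma_i$ independently, from two fixed distributions on finite sets of positive numbers.

\begin{corollary}
\label{cor:random}
Equation~\eqref{eq:main} holds whp over the choice of the USA instance, the fields and the costs.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:rate}--\ref{lem:usa} do not involve the fields or costs. Lemmas~\ref{lem:conc} and \ref{lem:sw} hold for any fixed values of them, with different constants. Let $D_i$ be the total cost of the clauses containing $i$. The weight $\omega$ in Eq.~\eqref{eq:F} becomes
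\[
\frac{\Gamma_i^2\Gamma_{i'}^2\,K_a\,(D_i+D_{i'})^2}{(D_iD_{i'})^2(D_i+D_{i'}-K_a)(D_i+D_{i'}-2K_a)} .
\]

Fix a possible field $\Gamma$ and a possible cost $K$. In Lemma~\ref{lem:rival}, require in addition that the variables of an active pair have field $\Gamma$ and lie only in clauses of cost $K$. This has probability bounded below for each pair, and each field or cost affects $\Ot(1)$ pairs. So there are still order $N$ active pairs whp. An interchange changes no $D_i$, and it changes $F^-(x)-F^-(y)$ by $\pm\gamma\Gamma^4/K^3$. The rest of that proof is unchanged, because $x$ is still uniform among the solutions of $G^-$ given the fields and costs.

In the proof of Theorem~\ref{thm:gap}, the classical energy now lies between constant multiples of $E(y)$, and the fields lie between constant multiples of $\lambda$. The gap in Step 2 becomes a different positive constant, and the bounds in Steps 4--6 change by factors $e^{O(N)}$.
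\end{proof}

For a typical instance, then, the fraction of random paths that escape Eq.~\eqref{eq:main} tends to zero.

\subsection{Comparison with XORSAT and with classical algorithms}

Writing the complexity as $e^{\mu N}$, Ref.~\cite{hen11} reports $\mu=0.126$ for the QAA on locked 2-in-4 SAT and $\mu=0.159$ on 3-regular 3-XORSAT. The classical algorithm WalkSAT puts the two problems in the same order. At large $N$ the order of the gaps is reversed. The reason, noted at the level of perturbation theory in Refs.~\cite{knysh10,patil19}, is that all low-energy states of XORSAT have the same local surroundings.

\begin{theorem}
\label{thm:xor}
For every $\epsilon>0$ and all sufficiently large $N$, every USA instance of 3-regular 3-XORSAT has $\dEm\ge N^{-\epsilon N}$.
\end{theorem}

\begin{proof}
Every set of variables is rigid, since otherwise the homogeneous linear system would have a nonzero solution. Suppose $y$ satisfies the clauses touching a set $A$. The cost of reversing a subset of $A$ is then the number of clauses that meet the subset an odd number of times, which does not depend on $y$. Lemma~\ref{lem:sw}(a,b) therefore gives $W(y)-W(x)=\Ot(\lambda)E(y)$.

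Take $n\ge2/\epsilon$. Equation~\eqref{eq:sw} shows that $g\ge1-o(1)$ for $\lambda\le N^{-\epsilon/2}$. For larger $\lambda$, use Step 6 above without the even projector. By Eq.~\eqref{eq:kernel} we may take $\kappa=e^{-M}a^N$, and we obtain $\Delta E\ge e^{-O(N)}N^{-\epsilon N/2}$.
\end{proof}

There is also a simple comparison with classical computation. Exhaustive search solves any 2-in-4 instance in $2^N\mathrm{poly}(N)$ steps. By Theorem~\ref{thm:time}, adiabatic evolution along the standard path is slower than this on typical USA instances at large $N$.

\section{Summary and Conclusions}
\label{sec:conclusions}

We have proved that, for random USA instances of locked 2-in-4 SAT at threshold, the minimum gap of the QAA is $N^{-(1/16+o(1))N}$. The constant is the product of two numbers. The crossing occurs at a field $N^{-1/8+o(1)}$, and the competing states differ in half of the bits. For this model, the result replaces the numerical evidence of Ref.~\cite{hen11} by a proof, and replaces the exponential law by a faster decay. It also shows that the mechanism of Ref.~\cite{akr} does operate in a natural random ensemble. The objection of Ref.~\cite{knysh10} does not apply here, because a locked instance at threshold has no exponential degeneracy.

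The theorems do not conflict with the simulations. The relevant field falls only as $N^{-1/8}$, and the coefficient $\gamma$ is small. We expect the asymptotic regime to begin far above $N=48$, but we have not estimated where.

Several questions remain. Our proof does not cover locked 1-in-3 SAT, because the moment estimates rely on the symmetry between the two spin values. Corollary~\ref{cor:random} rules out any bounded number of random restarts as a way to avoid the small gap, but its error probability is not shown to be small enough for polynomially many. Finally, Theorem~\ref{thm:time} says nothing about a run that leaves the ground state well before $s_1$. It would be interesting to know whether such a run can do better.

\end{document}
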